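\documentclass[10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{pr}{Proposition}[section]
\newtheorem{Th}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[pr]{Definition}
\newtheorem{rem}[pr]{Remark}
\newtheorem{example}[pr]{Example}
\newtheorem{constr}[pr]{Construction}
\newtheorem{question}[pr]{Question}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}\newcommand{\bF}{\mathbb F}\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}\newcommand{\bP}{\mathbb P}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\FG}{\mathrm{FG}}\newcommand{\syn}{\mathrm{syn}}\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Loc}{Loc}\DeclareMathOperator{\Nm}{Nm}
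\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Rees}{Rees}\DeclareMathOperator{\QCoh}{QCoh}

\begin{document}

\title{Prismatic $F$-gauges on symplectic varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth symplectic variety over a perfect field of characteristic $p>2$, with a $\bG_m$-action that rescales the symplectic form with weight prime to $p$. We construct a canonical $\bZ_p$-linear category of $F$-gauges on $X$, which is local for the equivariant \'etale topology. No lift of $X$ is used. For $X=T^*Y$, the objects supported on the zero section are the prismatic $F$-gauges on $Y$, twisted by half-forms. This answers a question of Bogdanova, Kubrak, Travkin and Vologodsky, whose twistor quantization is the reduced special fiber of the construction. As an application, we attach a perfect $F$-gauge to a pair of invariant Lagrangian subvarieties with half-forms and proper intersection. The superspecial K3 surface shows that the condition on the weight cannot be dropped.
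\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Plan}
The aim of this paper is to show that $F$-gauges on a smooth variety $Y$ of characteristic $p$ are microlocal objects. They form a sheaf of categories on $T^*Y$ which depends only on the conic symplectic structure, and which exists also on symplectic varieties that are not cotangent bundles. The introduction is organized as follows.
\begin{itemize}
\item Section \ref{ss:char0} recalls the corresponding facts about complex $D$-modules.
\item Section \ref{ss:question} reviews $F$-gauges and the twistor quantization, and states the question we answer.
\item Section \ref{ss:results} contains the results, and Section \ref{ss:idea} outlines the construction.
\end{itemize}
Throughout, $k$ is a perfect field of characteristic $p>2$ and $W=W(k)$.

\subsection{Microlocalization: characteristic $0$}\label{ss:char0}
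A $D$-module on a complex manifold $Y$ can be restricted to a conic open subset of $T^*Y$. By the work of Sato, Kawai and Kashiwara \cite{SKK}, a contact transformation lifts locally to an isomorphism of rings of microdifferential operators. The lift is not unique. Kashiwara \cite{Ka} showed that the ambiguity can be removed at the level of categories, by twisting with half-forms and using transposition. Hence every complex contact manifold carries a canonical sheaf of categories. D'Agnolo and Schapira \cite{DS} showed that a smooth Legendrian with a square root of its canonical bundle defines an object of it.

\subsection{$F$-gauges and the twistor quantization}\label{ss:question}
Let $Y$ be smooth over $k$. The coefficients for its crystalline cohomology, together with the Frobenius and the Nygaard filtration, are the \emph{prismatic $F$-gauges} of Drinfeld and Bhatt--Lurie \cite{Dr,Bh}. These are the quasi-coherent complexes on a stack $Y^{\syn}$. That stack is obtained by gluing two open substacks of a stack $Y^{\cN}$, which lies over
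\[
k^{\cN}=[\Spf R/\bG_m],\qquad R=W[u,t]/(ut-p).
\]
A prismatic $F$-gauge has nilpotent $p$-curvature, so it lives on the zero section of $T^*Y$.

A version without nilpotence is due to Dodd \cite{Do}. It consists of graded modules over an $R$-algebra $\widehat\cD^{(0,1)}$, which interpolates between Berthelot's differential operators of levels $0$ and $1$, together with an identification of the two ends by Frobenius descent. We denote the resulting derived category by $\FG_{\cD}(Y)$; see Section \ref{ss:cotangent}. Removing the nilpotence is also the purpose of the sheared prismatization announced in \cite{BMV}. Microlocal versions of Berthelot's rings on a fixed cotangent bundle were constructed by Abe \cite{Ab}.

A \emph{homogeneous symplectic variety of weight $a$} is a smooth variety $X$ with a $\bG_m$-action and a symplectic form $\omega$ of weight $a$. If $p\nmid a$, it has a unique homogeneous restricted structure in the sense of Bezrukavnikov and Kaledin \cite{BK}. To a restricted symplectic variety, Bogdanova, Kubrak, Travkin and Vologodsky \cite{BKTV} attach its \emph{twistor quantization}. This is a sheaf of categories over $X^{(1)}\times\bP^1$, with equivalences $\Xi_0$ and $\Xi_\infty$ from its fibers at $0$ and $\infty$ to $\QCoh(X)$ and $\QCoh(X^{(1)})$. In the homogeneous case they glue these two fibers by the Frobenius and propose the result as the category of mod $p$ $F$-gauges on $X$. They then ask for the integral theory.

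\begin{question}[{\cite[\S1.7]{BKTV}}]\label{q}
Does the category of all $F$-gauges on $Y$, without the nilpotence condition, extend from cotangent bundles $T^*Y$ to homogeneous restricted symplectic varieties?
\end{question}

\subsection{Microlocal $F$-gauges}\label{ss:results}
Our base ring is
\[
\Lambda=W[s,t]/(s^pt+p),
\]
which contains $R$ via $u=-s^p$. Its Frobenius is the semilinear map $\phi\colon\Lambda[1/s]\to\Lambda[1/t]$ with $\phi(s)=1/t$. The reduced special fiber $\{st=0\}$ is a union of two affine lines. The map $\phi$ glues them to a projective line, with coordinate $h=1/s$, on which $0$ is identified with $\infty$.

A superscript $1/2$ denotes the twist of a sheaf of categories on $Y$ by the $\mu_2$-gerbe of square roots of $K_Y$. Thus a twisted object assigns an ordinary one to each local square root, functorially, and the automorphism $-1$ of the square root acts as $-1$.

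\begin{Th}\label{main}
Let $a$ be an integer prime to $p$. To every homogeneous symplectic variety $X$ of weight $a$ over $k$ one can attach a stable $\bZ_p$-linear category $\FG(X)$ with the following properties.
\begin{enumerate}
\item \textup{(\'Etale functoriality).} The assignment $X\mapsto\FG(X)$ is functorial for equivariant \'etale maps preserving $\omega$, and satisfies descent along them.
\item \textup{(Local model).} Locally, objects of $\FG(X)$ are complexes of graded modules over a flat $\Lambda$-algebra, with a Frobenius structure. The local categories are glued by invertible bimodules.
\item \textup{(Special fiber).} Modulo $st$, these algebras and bimodules define the twistor quantization of $X$, with its fibers at $0$ and $\infty$ glued by the Frobenius. In particular, there is a Hodge realization $\cH\colon\FG(X)\to D([X/\bG_m])$.
\item \textup{(Case $X=T^*Y$).} There is a natural equivalence $\FG(T^*Y)\simeq\FG_{\cD}(Y)^{1/2}$. The full subcategory of objects that vanish outside the zero section is $D(Y^{\syn})^{1/2}$.
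\item \textup{(Lagrangian subvarieties).} Let $i\colon L\hookrightarrow X$ be a smooth closed invariant Lagrangian and $\kappa$ an equivariant square root of $K_L$. There is a canonical object $M_{L,\kappa}\in\FG(X)$ with $\cH(M_{L,\kappa})\simeq i_*\kappa$.
\item \textup{(Lagrangian intersections).} Two such pairs $(L_1,\kappa_1)$, $(L_2,\kappa_2)$ with $L_1\cap L_2$ proper define a perfect object of $\FG(\Spec k)$, whose Hodge realization is $\RHom_X(\kappa_1,\kappa_2)$ with its weight grading. For $a=1$ this object is a perfect complex on $k^{\syn}$.
\end{enumerate}
\end{Th}

Applied to symplectizations, the theorem gives a sheaf of categories of $F$-gauges on every contact variety over $k$. This is a crystalline counterpart of Kashiwara's theorem. Fixed points with arbitrary weights are allowed as well, so the theorem also applies to conical symplectic resolutions of weight prime to $p$. Part (6) gives a Lagrangian intersection a cohomology theory over $W$, with a Frobenius and a Nygaard filtration, although none of $X$, $L_1$, $L_2$ is assumed to lift.

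\begin{rem}
Theorem \ref{main} answers Question \ref{q} positively for all weights prime to $p$. Three qualifications should be made.
\begin{itemize}
\item The twist in (4) disappears when $K_Y$ has a square root. It is already present in the mod $p$ category of \cite{BKTV}, because $\Xi_0$ involves $K_Y^{(1-p)/2}$ \cite[\S6.4]{BKTV}.
\item For non-nilpotent $F$-gauges we use Dodd's definition. We do not compare it with the forthcoming sheared one.
\item Some condition on the weight is necessary. In weight $0$, the twistor quantization of the superspecial K3 surface has no extension with a Frobenius structure even to $\Lambda/s^2$ (Proposition \ref{K3}).
\end{itemize}
\end{rem}

\subsection{Outline of the construction}\label{ss:idea}
A Darboux chart $\beta$ on $U\to X$ gives a localization $\cA_\beta$ of Dodd's algebra. For two charts we need a canonical invertible bimodule with a Frobenius structure. Locally such a bimodule exists: up to a partial Fourier transform it is the exponential of a generating function, and its Frobenius structure comes from the Artin--Hasse series.

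The main point is uniqueness. Dwork's method of analytic continuation by Frobenius \cite{Dw}, applied in the variable $s$, shows that two such bimodules of the same degree differ by an \'etale $\bZ_p$-local system of rank one (Proposition \ref{rigid}). The remaining ambiguity has band $\bZ_p^\times=\bF_p^\times\times(1+p\bZ_p)$. We remove the first factor with a determinant line bundle on the twistor line. We remove the second with transposition, as in \cite{Ka}. The construction does not use the main theorem of \cite{BKTV}, which enters only in the comparison (3).

\section{The local model}

\subsection{Conventions}
Put $T=\bG_m$ and $\bar\Lambda=\Lambda/p$. We divide all weights by $a$. Then a $T$-action is a grading by $\Gamma=\frac1a\bZ\subset\bZ_{(p)}$, and $\omega$ has degree $1$. We set $\deg s=-1$ and $\deg t=p$, so that $\phi$ multiplies degrees by $p$. Modules may have degrees outside $\Gamma$, and $M\langle d\rangle$ denotes $M$ with degrees raised by $d$.

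The Euler vector field $E$ acts by $d$ in degree $d$, so $E^p\equiv E$ modulo $p$. By Cartan's formula,
\begin{equation}\label{cartan}
\theta=d\iota_E\theta\qquad\text{for every closed form $\theta$ of degree $1$.}
\end{equation}

All graded $\bZ_p$-modules, including tensor products and localizations, are $p$-adically completed in each degree. The derived category of a graded ring $A$ is the limit over $m$ of the graded derived $\infty$-categories of $A/p^m$. We identify $\cO(U^{(j)})$ with $\cO(U)^{p^j}$. We write $\Loc(U)$ for the groupoid of rank one lisse $\bZ_p$-sheaves on $[U/T]$. ``Locally'' means on invariant affine open subsets.

\subsection{The homogeneous Darboux lemma}
\begin{df}
A \emph{chart} on an affine homogeneous symplectic variety $U$ of dimension $2n$ is a tuple $\beta=(x_i,y_i)_{i\le n}$ of homogeneous functions with $\deg x_i+\deg y_i=1$ and $\omega=\sum dy_i\wedge dx_i$. It defines an \'etale map $U\to\bA^{2n}$. We put $|\beta|=\sum\deg x_i$.
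\end{df}

The following is an equivariant form of the \'etale Darboux lemma of \cite[\S2.11]{BKTV}. The second step of the proof follows theirs.

\begin{pr}\label{darboux}
The variety $X$ has an equivariant \'etale cover by affine varieties admitting charts.
\end{pr}
\begin{proof}
By Sumihiro's theorem we may assume that $X$ is affine. Fix a closed point; we allow finite extensions of $k$. After shrinking $X$, the orbit $Z$ of the point is closed, and its ideal $I$ is generated by a regular sequence of homogeneous functions $f_j$. The ring $\cO(Z)$ is $k$ or $k[\tau^{\pm1}]$; in the first case ignore $\tau$ below. The Frobenius neighborhood of $Z$ has coordinate ring $C=\cO(Z)[f_j]/(f_j^p)$, whose graded pieces are finite-dimensional.

The form $\omega$ pairs the weights of the stabilizer on the cotangent space. So after multiplying the $f_j$ by powers of $\tau$, we can rename $\tau,f_j$ as $x_i,y_i$ with $\deg x_i+\deg y_i=1$.

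\emph{Step 1: a chart on $C$.} Let $G$ be the group of graded automorphisms of $C$ that are trivial modulo $I$. It is open in an affine space, hence smooth. It acts on the vector space of closed $2$-forms of degree $1$ on $C$. Let $\omega'$ and $\theta$ be such forms, with $\omega'$ non-degenerate. Write
\[
\iota_E\theta\equiv c\,d\tau+\textstyle\sum c_j\,df_j\pmod I,\qquad c,c_j\in\cO(Z),
\]
and put $H=\iota_E(c\,d\tau)+\sum c_jf_j$. By \eqref{cartan}, the vector field $v$ with $\iota_v\omega'=\iota_E\theta-dH$ has values in $I$ and satisfies $L_v\omega'=\theta$. It lies in the Lie algebra of $G$. Thus every orbit of non-degenerate forms is open, and there is only one. We may therefore assume that $\omega=\sum dy_i\wedge dx_i$ on $C$.

\emph{Step 2: spreading out.} Let $\mathcal V$ be the vector bundle on $X^{(1)}$ of $2n$-tuples of functions that are eigenvectors of $E$ with the eigenvalues $\deg x_i,\deg y_i$. Let $\mathcal Z$ be the sheaf of closed $2$-forms fixed by $L_E$. It is a vector bundle on $X^{(1)}$, being the image of the idempotent $d\iota_E$ on the $2$-forms fixed by $L_E$. We grade both bundles so that invariant sections have exactly the prescribed degrees.

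The map $\mathcal V\to\mathcal Z$, $(x,y)\mapsto\sum dy_i\wedge dx_i$, is smooth over the non-degenerate forms, since its differential $v\mapsto d\iota_v\omega'$ is onto. So the preimage $P$ of $\omega$ is smooth and affine over $X^{(1)}$. By Step 1 it has an equivariant section over $Z^{(1)}$. Lift a homogeneous basis of the conormal module of this section in $P|_{Z^{(1)}}$ to homogeneous functions on $P$. Their zero locus is \'etale over $X^{(1)}$ near the section, and its pull-back to $X$ carries a tautological chart.
\end{proof}

\subsection{The algebra $\cA$ and Frobenius descent}
Fix the degrees of $x_1,\dots,x_n$. Let $\cA$ be the algebra of operators on $\Lambda[x]$ generated over $\Lambda$ by $x_i$, $\partial_i$ and
\[
\xi_i=s^{-p}\partial_i^p=-t\,\partial_i^p/p .
\]
It has the $\Lambda$-basis $x^I\partial^J\xi^K$, where the entries of $J$ are less than $p$. When all $x_i$ have degree $0$, it is the base change to $\Lambda$ of Dodd's algebra $\widehat\cD^{(0,1)}$ of $\bA^n$. Since $[\xi_i,x_i]=-t\partial_i^{p-1}$, the algebra $\cA/p$ is finite free over its central subalgebra $\bar\Lambda[x^{p^2},\xi^p]$.

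The algebra $\cA/t$ is the pull-back of the Weyl algebra along $\partial_i^p=s^p\xi_i$. So it is an Azumaya algebra of rank $p^{2n}$ over $k[s,x^p,\xi]$. Put $h=1/s$ and $y_i=h\partial_i$, so that $\xi_i=y_i^p$, and let $\cD_h=k[h]\langle x,y\rangle\subset\cA[1/s]/p$. The algebras $\cA/t$ and $\cD_h$ glue to a sheaf of algebras $\cD$ on $\bA^{2n\,(1)}\times\bP^1$. These are the twistor differential operators of \cite[\S3.2]{BKTV}.

Let $V$ be the graded free $\bZ_p$-module spanned by the monomials $x^I$ with entries of $I$ less than $p$. The next lemma is the Frobenius descent of Berthelot \cite{Be}, in the filtered form of \cite{Do}.

\begin{lm}\label{descent}
There is a natural graded isomorphism
\begin{equation}\label{frob}
\cA[1/t]\simeq\End(V)\otimes\phi^*\cA[1/s]
\end{equation}
under which $x_i^p=\phi^*x_i$ and $\xi_i\equiv\phi^*y_i$ modulo $p$. Modulo $s$ it restricts to $\cA/s\simeq\End(V)\otimes\phi^*\cD_h$, where now $\phi\colon k[h]\xrightarrow{\sim}k[t]$.
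\end{lm}
\begin{proof}
We may take $n=1$. Put $x'=x^p$, so that $\bZ_p[x]=V\otimes\bZ_p[x']$. Identify $\phi^*\cA[1/s]$ with $\Lambda[1/t]\langle x',\partial'\rangle$; then $\phi^*y=t\partial'$. The operators $x$ and $\partial$ lie in $\End(V)\otimes\bZ_p\langle x',\partial'\rangle$. Modulo $p$, the $x^i\partial^j$ with $j<p$ form a basis of $\End(V)\otimes\bF_p[x']$.

Let $\delta=(x+\epsilon)^p-x^p$. The operator $\partial^p/p!$ sends $x^if(x')$ to the coefficient of $\epsilon^p$ in $(x+\epsilon)^i\sum_j\delta^j\partial'^jf/j!$. Now $\delta-\epsilon^p$ is divisible by $p\epsilon$, and $p^j/j!\in p\bZ_p$ for $j\ge1$. Hence $\partial^p/p!$ lies in the same algebra and is congruent to $\partial'$. By Wilson's theorem $\xi\equiv t\partial'$. Comparing bases modulo $p$ proves both assertions.
\end{proof}

\subsection{\'Etale localization}
We use the following elementary fact several times.
\begin{itemize}
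\item[$(*)$] Two commuting operators on a $\bZ/p^m$-module that agree modulo $p$ have the same $p^m$-th power.
\end{itemize}

\begin{constr}\label{loc}
Let $A$ be a ring killed by $p^m$, and $z\colon B\to A/p$ a central homomorphism from a $k$-algebra. If $c\in A$ lifts $z(b)$, then $(*)$ shows that $c^{p^m}$ is central and that $c^{p^{2m}}$ depends only on $b$. So for $l\gg0$ the $l$-th ghost component defines a central homomorphism
\[
\zeta_l\colon W_m(B)\to A,\qquad \mathsf V^i[b]\mapsto p^ic^{p^{l-i}}
\]
(compare \cite{SV}). If $B\to B'$ is \'etale, so is $W_m(B)\to W_m(B')$, and its Frobenius square is cocartesian. Therefore $A\otimes_{W_m(B)}W_m(B')$ does not depend on $l$, and its reduction modulo $p$ is $(A/p)\otimes_BB'$.

Apply this to $A=\cA/p^m$ and the map $z\colon k[x,y]\to\cA/p$, $f\mapsto f^{p^2}$, where $y_i^{p^2}$ means $\xi_i^p$. In the limit over $m$, a chart $\beta$ on $U$ gives a graded flat $\Lambda$-algebra $\cA_\beta$.
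\end{constr}

The algebra $\cA_\beta/p$ is finite free over $\cO(U)^{p^2}\otimes\bar\Lambda$, and $\cA_\beta/t$ is Azumaya over $\cO(U)^p[s]$. We denote by $\cD_\beta$ the pull-back of $\cD$ to $U^{(1)}\times\bP^1$. By Lemma \ref{descent}, the isomorphism \eqref{frob} identifies $f^{p^2}$ with $\phi^*(f^p)$ modulo $p$. Hence $\zeta_{l+1}=\phi^*\zeta_l$, and the lemma holds for $\cA_\beta$.

\begin{constr}[Transposition]\label{transp}
The tuple $\bar\beta=(x,-y)$ is a chart on $\bar U=(U,-\omega)$. Transposition $(x,\partial,\xi)\mapsto(x,-\partial,-\xi)$ identifies $\cA_\beta^{\mathrm{op}}$ with $\cA_{\bar\beta}$. Composing it with the involution $(s,t)\mapsto(-s,-t)$ of $\Lambda$, which commutes with $\phi$, we get an anti-involution $*$ of $\cA_\beta$.

Transposition is adjunction for the residue pairing on Laurent polynomials. This pairing is the tensor product of the residue pairing in the variables $x_i^p$ with a perfect symmetric pairing on $V$. So transposition is compatible with \eqref{frob}, through an isomorphism
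\begin{equation}\label{selfdual}
V^\vee\simeq V\langle-(p-1)|\beta|\rangle .
\end{equation}
\end{constr}

\subsection{$F$-modules and their twistor reduction}
\begin{df}
An \emph{$F$-module} over $\cA_\beta$ is a graded $\cA_\beta$-module $M$ with a graded isomorphism
\[
\varphi\colon V\otimes\phi^*M[1/s]\xrightarrow{\sim}M[1/t].
\]
\emph{$F$-complexes} are defined in the same way in the derived category.
\end{df}

By Lemma \ref{descent}, $M/s=V\otimes\phi^*M_h$ for a module $M_h$ over the restriction of $\cD_\beta$ to $h\ne\infty$. (For complexes, all quotients are derived.) The map $\varphi$ glues $M_h$ and $M/t$ to a $\cD_\beta$-module $\bar M$ on $U^{(1)}\times\bP^1$. The fiber $\bar M_0$ at $h=0$ is an $\cO(U)$-module, and
\begin{equation}\label{node}
\bar M_\infty=M/(s,t)=V\otimes\bar M_0^{(1)}.
\end{equation}
We put $\cH(M)=\bar M_0\langle|\beta|/2\rangle$. The shift accounts for the half-form $dx^{1/2}$.

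\begin{df}
The category $\FG_\beta$ consists of the $F$-complexes $M$ graded by $\Gamma+|\beta|/2$ for which $\cH(M)$ is graded by $\Gamma$.
\end{df}

The last condition says that $M_h$ is graded by $\Gamma+|\beta|/2$. This always holds for $M_h[1/h]$, so the condition is automatic for modules that are flat over $\Lambda$. By \'etale descent modulo each $p^m$, an $F$-complex can be tensored with an object of $\Loc(U)$.

\section{$F$-modules of rank one}

\subsection{$F$-lines}
Let $L$ be an affine variety with an equivariant \'etale map $x\colon L\to\bA^n$. Let $O$ be the corresponding graded lift of $\cO(L)$ over $W[x]$, and $F\colon O\to O$ the Frobenius lift with $F(x_i)=x_i^p$. Put $O_\Lambda=O\otimes_W\Lambda$ and $\Phi=F\otimes\phi\colon O_\Lambda[1/s]\to O_\Lambda[1/t]$.

\begin{df}
An \emph{$F$-line} on $L$ is a graded invertible $O_\Lambda$-module $N$, with an integrable $\Lambda$-linear connection $\nabla$ of degree $0$ and a horizontal graded isomorphism $\varphi\colon\Phi^*N[1/s]\to N[1/t]$. Let $S\in\cO(L)$ have degree $1$. We say that $N$ has \emph{type $S$} if $\nabla_{\partial_i}^p\equiv s^p(\partial_iS)^p$ modulo $t$ for all $i$.
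\end{df}

Locally $N$ has a homogeneous generator. Indeed, choose one for $N/(s,t)$. Since $L$ is smooth, it extends uniquely to generators of $N/s$ and $N/t$, and these are homogeneous by uniqueness. They glue to a generator of $N/st$, which lifts because $(st)^p\in p\Lambda$.

For such a generator write $\nabla e=\alpha e$ and $\varphi(e)=ge$. Horizontality means
\begin{equation}\label{hor}
\Phi^*\alpha-\alpha=d\log g.
\end{equation}
Modulo $s$, the unit $g$ is $t^r$ times a unit on $L$. The locally constant integer $r$ is the \emph{order} of $N$. Types and orders add under tensor products.

\begin{example}\label{lines}
(1) Let $g_0\in O$ be a homogeneous unit and $r\in\bZ$. Let $N(r,g_0)$ be the $F$-line with
\[
g=t^rg_0,\qquad\alpha=-\sum_{j\ge0}F^{*j}d\log g_0,\qquad\deg e=\frac{pr+\deg g_0}{p-1}.
\]
It has order $r$. It has type $0$, because $\alpha$ is logarithmic modulo $p$.

(2) Lift $S$ to $\tilde S\in O$ of degree $1$, and write $F(\tilde S)=\tilde S^p+p\delta$. Put $\alpha=s\,d\tilde S$ and
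\[
g=\exp\bigl(\Phi(s\tilde S)-s\tilde S\bigr)=\mathrm{AH}(s\tilde S)^{-1}\exp\Bigl(-s^p\delta+\sum_{i\ge2}(s\tilde S)^{p^i}/p^i\Bigr),
\]
where $\mathrm{AH}(z)=\exp\sum_{i\ge0}z^{p^i}/p^i\in\bZ_p[[z]]$ is the Artin--Hasse series. Since $s^p=-p/t$ and $p>2$, the argument of the last exponential lies in $pO_\Lambda[1/t]$. So $g\in1+sO_\Lambda[1/t]$. We get an $F$-line $e^{sS}$ of type $S$ and order $0$.
\end{example}

\subsection{Rigidity}
\begin{pr}\label{rigid}
The functor $\bL\mapsto\bL\otimes O_\Lambda$ is an equivalence from $\Loc(L)$ to the groupoid of $\Gamma$-graded $F$-lines of type $0$ and order $0$.
\end{pr}
\begin{proof}
The statement is local. Expand elements of degree $0$ as $\sum_{j\in\bZ}f_js^j$, with $f_j\in O[1/p]$ of degree $j$. Call such an element \emph{positive} or \emph{negative} if only $j>0$, or only $j<0$, occurs. The map $\Phi$ multiplies $j$ by $p$, and the Euler field $E$ of $O$ acts on these elements as $s\partial_s$. Replacing $e$ by $fe$ multiplies $g$ by $\Phi(f)/f$. We will find a generator for which $g\in O$.

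\emph{Step 1: the negative part.} The unit $g$ is congruent modulo $s$ to a unit of $O$. By successive approximation modulo powers of $s$, we can write $g=g_-g_0g_+$. Here $g_0\in O^\times$ is homogeneous, and $g_--1,\ g_+-1\in sO_\Lambda[1/t]$ are negative and positive respectively.

A negative element is a series in the monomials $s^it^m$ with $0\le i<p$ and $m\ge1$. Hence $g_-\in1+stO_\Lambda$ is a unit of $O_\Lambda$. Also $\Phi(s^it^m)=(-p)^mt^{pm-i}$, so $\Phi$ sends a negative element to $p$ times a negative element. Thus $f=\prod_{i\ge0}\Phi^i(g_-)$ converges to a unit of $O_\Lambda$, and $\Phi(f)/f=g_-^{-1}$. We may assume that $g_-=1$.

\emph{Step 2: a formal solution for the positive part.} Let $b=\sum_{j>0}b_js^j$ be the positive part of $\iota_E\alpha$. All $b_j$ lie in $O$. Put
\[
G=\exp\Bigl(\sum_{j>0}b_js^j/j\Bigr)=\sum_{j\geq 0}G_js^j\in O[1/p][[s]].
\]
Contracting the positive part of \eqref{hor} with $E$ gives $p\Phi(b)-b=s\partial_s\log g_+$. Therefore
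\begin{equation}\label{dwork}
\Phi(G)=g_+G.
\end{equation}

\emph{Step 3: $G$ lies in $O_\Lambda[1/t]$.} Modulo $t$ the $p$-curvature of $\nabla$ vanishes. Evaluate it on $E$ and take the positive part. This gives
\[
b^p+(s\partial_s)^{p-1}b-b\equiv0\pmod p.
\]
In other words, the connection $\partial_s+b/s$ on the $s$-line has zero $p$-curvature. So the operator $(\partial_s+b/s)^p$ on $O[[s]]$ is divisible by $p$. Now $j!\,G_j$ is the value of $(\partial_s+b/s)^j(1)$ at $s=0$. It is therefore divisible by $p^l$, where $l=\lfloor j/p\rfloor$. Since $j!$ is a unit times $p^l\,l!$, we get $l!\,G_j\in O$. Finally
\[
G_js^j=(l!\,G_j)\,\frac{(-p)^l}{l!}\,t^{-l}s^{j-pl},
\]
and $p^l/l!$ is integral and tends to $0$, as $p>2$. Hence $G\in O_\Lambda[1/t]$.

\emph{Step 4: $G$ lies in $O_\Lambda$.} By \eqref{dwork}, the series $\Phi(G)=\sum F(G_j)t^{-j}$ lies in $O_\Lambda[1/t]$. So the $F(G_j)$ lie in $O$ and tend to $0$. The same holds for the $G_j$, because $F$ is injective modulo $p$. Thus $G\in O_\Lambda$. The same argument applies to $G^{-1}$. For the generator $G^{-1}e$ we have $g=g_0$.

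\emph{Step 5: conclusion.} A form $\theta$ of degree $0$ with $\Phi^*\theta=\theta$ vanishes. Indeed, its terms with $j\ne0$ vanish by induction on the $p$-adic valuation of $j$, and on the term $j=0$ the map $F^*$ is divisible by $p$. So $g$ determines $\alpha$, and our $F$-line is $N(0,g_0)$. The same comparison of terms shows that an isomorphism between two $F$-lines of this form is given by an element of $O$.

We are left with graded invertible $O$-modules with a Frobenius structure. These correspond to $\Loc(L)$ by Katz's description of unit-root crystals \cite[\S4.1]{Kz}. Explicitly, the equation $F(f)g_0=f$ modulo $p^m$, for a unit $f$ of degree $-\deg e$, defines a Kummer cover followed by Artin--Schreier covers, all of them equivariant.
\end{proof}

\subsection{Simple $F$-modules}
Let $\beta$ be a chart on $U$, and $L\subset U$ a smooth closed invariant Lagrangian with ideal $I$.

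\begin{df}
An $F$-module $M$ over $\cA_\beta$ is \emph{simple along $L$} if
\begin{enumerate}
\item $M$ is $p$-torsion free, and $M/p$ is finitely generated and flat over $\bar\Lambda$;
\item $M/t$ is a vector bundle of rank $p^n$ on $L^{(1)}\times\Spec k[s]$.
\end{enumerate}
\end{df}

Such an $M/p$ is killed by $z(I)$. This is clear for $M/t$, and $\varphi$ gives it for $M[1/t]/p$. By flatness, $M/p$ embeds into the product of these two modules. By \eqref{node}, $\bar M$ is a vector bundle of rank $p^n$ on $L^{(1)}\times\bP^1$. We define the \emph{order} of $M$ as $p^{-n}$ times the degree of $\bar M$ along $\bP^1$.

\begin{lm}\label{dict}
Assume that $x\colon L\to\bA^n$ is \'etale, and let $S$ be the primitive of $y\,dx|_L$ given by \eqref{cartan}. Then simple $F$-modules along $L$ are the same as $F$-lines of type $S$ on $L$. The two notions of order agree.
\end{lm}
\begin{proof}
Let $M$ be simple. For $l\gg0$, the action $\zeta_l$ on $M/p^m$ factors through $W_m(\cO(L))$. Together with the $x_i$, it gives an action of
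\[
W[x]/p^m\otimes_{W_m(k[x])}W_m(\cO(L))=O/p^m ,
\]
and the $\partial_i$ define a connection. The $x^I$ spanning $V$ form a basis of $O$ over $F(O)$. So $V\otimes\phi^*M[1/s]$ is $\Phi^*M[1/s]$ with its pull-back connection.

The $\cO(L)[s]$-module $M/t$ is locally free of rank $p^n$ over $\cO(L)^p[s]$. It is thus maximal Cohen--Macaulay of rank one, hence invertible. Using $\varphi$, we see that all fibers of $M/p$ over $\Spec\bar\Lambda$ are line bundles. By flatness $M$ is an invertible $O_\Lambda$-module. It has type $S$, because $\xi_i$ acts on $M/t$ as $y_i^p=(\partial_iS)^p$.

Conversely, let $N$ be an $F$-line of type $S$. The operator $\nabla_{\partial_i}^p$ is congruent to $s^p(\partial_iS)^p$ modulo $p$. This holds modulo $t$ by assumption. After inverting $t$ both sides vanish, since $N[1/t]$ is a Frobenius pull-back. As $p=-s^pt$, it follows that $\xi_i$ acts on $N$, and that it acts as $(\partial_iS)^p$ modulo $t$. By the embedding used above, $\xi_i^p$ acts on $N/p$ as $(\partial_iS)^{p^2}$. By $(*)$, the action of $\cA$ is then compatible with the action of $W_m(\cO(U))$ through the ghost maps to $O/p^m$. So it extends to $\cA_\beta$, and $N$ is simple.

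Finally, if $N$ has order $r$, then $N/t$ is generated by $e$ and $N_h$ by $h^{-r}e$. So $\bar N$ has degree $p^nr$.
\end{proof}

\section{Quantization of changes of charts}

\subsection{Kernels}
Let $\beta=(x,y)$ and $\gamma=(x',y')$ be two charts on $U$. Put $\epsilon=(|\beta|-|\gamma|)/2$ and $q=p^{2n}$. An \emph{$F$-bimodule} is a graded $(\cA_\beta,\cA_\gamma)$-bimodule $Q$ over $\Lambda$ with an isomorphism
\[
V_\beta\otimes\phi^*Q[1/s]\otimes V_\gamma^\vee\simeq Q[1/t].
\]
By Construction \ref{transp}, this is the same as an $F$-module $Q\langle-|\gamma|\rangle$ for the chart $\beta\times\bar\gamma$ on $U\times\bar U$.

\begin{df}
A \emph{kernel} from $\gamma$ to $\beta$ is an $F$-bimodule that is simple along the diagonal and graded by $\Gamma+\epsilon$.
\end{df}

\begin{lm}
Every kernel is an invertible bimodule.
\end{lm}
\begin{proof}
The bimodule $Q/t$ is locally free of rank $q$ over the common center of two Azumaya algebras of rank $q$. So it is invertible, and by $\varphi$ so is $Q[1/t]/p$. By flatness over $\bar\Lambda$, the module $Q/p$ is locally free over $\cO(U)^{p^2}\otimes\bar\Lambda$. All its fibers over this ring are invertible bimodules, so $Q/p$ is invertible. Invertibility lifts along flat nilpotent deformations.
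\end{proof}

It follows that tensor products and inverses of kernels are kernels. Tensoring with a kernel is an equivalence $\FG_\gamma\simeq\FG_\beta$, and it preserves simplicity along any $L$. The fiber $\bar Q_0$ is an invertible $\cO(U)$-bimodule on which the two actions of $\cO(U)^p$ agree. So it is a line bundle on $U$, and $\cH(Q)=\bar Q_0\langle\epsilon\rangle$ is an equivariant line bundle.

\begin{constr}[The norm]\label{norm}
Consider the line bundle $\Nm(Q)=\det\bar Q\otimes(\det\cD_\gamma)^{-1}$ on $U^{(1)}\times\bP^1$. The fibers of $\cD_\gamma$ are matrix algebras or local rings, so \'etale locally $\bar Q$ is free of rank one on each side. The bundle $\Nm(Q)$ is induced from the torsor of right generators of $\bar Q$ by the character $\cD_\gamma^\times\to\bG_m$ given by the determinant of left multiplication. This character is invariant under algebra isomorphisms. Hence there are associative isomorphisms
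\[
\Nm(Q\otimes Q')\simeq\Nm(Q)\otimes\Nm(Q').
\]
For a simple $M$, the $p^n$-th power of the determinant on $\bar M$ is the same character, as one checks over $h\neq0$. So on $L^{(1)}\times\bP^1$ we also have
\begin{equation}\label{normmod}
\det(\overline{Q\otimes M})^{p^n}\simeq\Nm(Q)\otimes\det(\bar M)^{p^n}.
\end{equation}

The \emph{degree} of $Q$ is $q^{-1}$ times the degree of $\Nm(Q)$ along $\bP^1$. It is additive. The bundle $\cD_\gamma$ has the bases $x^I\partial^J$ near $\infty$ and $h^{|J|}x^I\partial^J$ near $0$, with all exponents less than $p$. Hence
\begin{equation}\label{degord}
\text{degree of }Q=\text{order of }Q+n(p-1)/2 .
\end{equation}
\end{constr}

\begin{pr}\label{torsor}
Kernels of degree $0$ from $\gamma$ to $\beta$ exist locally on $U$. If $Q$ is one of them, then $\bL\mapsto Q\otimes\bL$ is an equivalence from $\Loc(U)$ to the groupoid of all of them.
\end{pr}
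\begin{proof}
Suppose first that $(x,x')\colon U\to\bA^{2n}$ is \'etale. Let $S$ be the function of degree $1$ with $dS=y\,dx-y'dx'$. By Lemma \ref{dict} and \eqref{degord}, kernels of degree $0$ are the $F$-lines on $U$ of type $S$ and order $-n(p-1)/2$ that are graded by $\Gamma+\epsilon$. The second assertion now follows from Proposition \ref{rigid}.

For existence, note that $\det(\partial^2S/\partial x_i\partial x'_j)$ is a unit of degree $n-|\beta|-|\gamma|$. Let $J\in O$ be a homogeneous lift of it, and take
\[
e^{sS}\otimes N\bigl(-n(p-1)/2,\;J^{(p-1)/2}\bigr).
\]
Its generator has degree $\frac12\bigl((1-p)n-|\beta|-|\gamma|\bigr)\in\Gamma+\epsilon$, as required.

In general, for $I\subset\{1,\dots,n\}$ let $\gamma^I$ be the chart obtained by replacing $(x'_i,y'_i)$ with $(y'_i,-x'_i)$ for $i\in I$. There is a kernel of degree $0$ from $\gamma$ to $\gamma^I$. To get it, take on $\bA^{2n}$ the exterior product of identity kernels and of the kernels just constructed for $n=1$, and localize to $U$.

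Every Lagrangian subspace is transversal to some coordinate Lagrangian subspace. So $U$ is covered by invariant open sets on which some pair $(\beta,\gamma^I)$ falls under the first case. This proves both assertions locally, and the second one is local in nature.
\end{proof}

\subsection{The symbol of a kernel}
Let $Q$ be a kernel of degree $0$. We attach to it a local system in two steps.

\begin{constr}[The prime-to-$p$ part]\label{nu0}
Pull back the fibers of $\Nm(Q)$ along $U\to U^{(1)}$. The norm of $f\in\cO(U)$ over $\cO(U)^p$ is $f^q$, so the fiber at $0$ becomes $\bar Q_0^{\,q}$. By \eqref{node}, $\bar Q_\infty=V_\beta\otimes\bar Q_0^{(1)}\otimes V_\gamma^\vee$. The monomial basis trivializes $\det V_\beta$, which has degree $p^n(p-1)|\beta|/2$, and likewise for $\gamma$. So the fiber at $\infty$ becomes $\bar Q_0^{\,pq}\langle q(p-1)\epsilon\rangle$.

A line bundle of degree $0$ along $\bP^1$ has canonically isomorphic fibers. We obtain an equivariant isomorphism
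\[
\cH(Q)^q\xrightarrow{\sim}\cH(Q)^{pq}.
\]
Let $\nu_0(Q)$ be the equivariant \'etale $\bF_p^\times$-torsor of generators $\lambda$ of $\cH(Q)^q$ that are sent to $\lambda^p$. The automorphism $c\in\bZ_p^\times$ of $Q$ acts on it by $\bar c^{\,q}=\bar c$.
\end{constr}

\begin{constr}[The pro-$p$ part]
Let $Q^*$ be $Q\langle2\epsilon\rangle$, with the two sides exchanged by means of $*$. By \eqref{selfdual} it is a kernel from $\beta$ to $\gamma$, and it has degree $0$. Since the pairing on $V$ is symmetric, $(Q\otimes Q')^*=Q'^*\otimes Q^*$ as kernels. By Proposition \ref{torsor},
\[
Q\otimes Q^*\simeq\cA_\beta\otimes\bL_Q
\]
for a canonical $\bL_Q\in\Loc(U)$. Contracting the inner factors of $Q\otimes Q'\otimes Q'^*\otimes Q^*$ first, we get associative isomorphisms $\bL_{Q\otimes Q'}\simeq\bL_Q\otimes\bL_{Q'}$. The automorphism $c$ of $Q$ acts on $\bL_Q$ by $c^2$.

Let $[\bar c]$ denote the Teichm\"uller representative of $\bar c$. Let $\nu_1(Q)$ be the local system induced from $\bL_Q$ by the homomorphism $\bZ_p^\times\to1+p\bZ_p$, $c\mapsto(c/[\bar c])^{1/2}$.
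\end{constr}

Define the \emph{symbol} $\nu(Q)\in\Loc(U)$ as the tensor product of $\nu_1(Q)$ with the Teichm\"uller lift of $\nu_0(Q)$. It commutes with \'etale restriction, and there are natural associative isomorphisms
\begin{equation}\label{mult}
\nu(Q\otimes Q')\simeq\nu(Q)\otimes\nu(Q'),\qquad\nu(Q\otimes\bL)\simeq\nu(Q)\otimes\bL .
\end{equation}

\subsection{The canonical kernel}
\begin{Th}\label{kernel}
For any two charts $\beta,\gamma$ on $U$ there exists a kernel $\cQ_{\beta\gamma}$ of degree $0$ with a trivialization of its symbol. It is unique up to a unique isomorphism. These kernels are compatible with equivariant \'etale restriction, and there are canonical associative isomorphisms $\cQ_{\beta\gamma}\otimes\cQ_{\gamma\delta}\simeq\cQ_{\beta\delta}$.
\end{Th}
\begin{proof}
Locally, choose a kernel $Q$ of degree $0$ and take $Q\otimes\nu(Q)^{-1}$. Uniqueness up to a unique isomorphism follows from Proposition \ref{torsor} and the second formula in \eqref{mult}. So the local kernels glue.

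By the first formula in \eqref{mult}, $\cQ_{\beta\gamma}\otimes\cQ_{\gamma\delta}$ has a trivialized symbol, so it is uniquely isomorphic to $\cQ_{\beta\delta}$. The two resulting isomorphisms on a triple product both respect the trivializations, and hence coincide.
\end{proof}

\section{Microlocal $F$-gauges}

\subsection{Construction of the category}
Consider the affine equivariant \'etale $U\to X$ equipped with a chart $\beta$. As morphisms take all equivariant maps over $X$, regardless of the charts. A morphism $(U',\beta')\to(U,\beta)$ defines the functor
\[
\FG_\beta\to\FG_{\beta'},\qquad M\mapsto\cQ_{\beta',\beta|_{U'}}\otimes_{\cA_\beta}M .
\]
By Theorem \ref{kernel}, these flat bimodules compose associatively. So we obtain a presheaf of stable $\infty$-categories. It satisfies descent, by \'etale descent over $W_m(\cO(U))$ for each $m$. By Proposition \ref{darboux}, our $U$ form a basis of the equivariant \'etale topology. We define
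\[
\FG(X)=\lim_{(U,\beta)}\FG_\beta .
\]
This proves parts (1) and (2) of Theorem \ref{main}.

\subsection{The special fiber}
We use the following facts from \cite{BKTV}.
\begin{itemize}
\item The twistor quantization, together with $\Xi_0$ and $\Xi_\infty$, is pulled back from $BG_0\times\bP^1$. The group scheme $G_0$ is connected. It is generated by $\alpha_p^{2n}$ and an extension of $\mathrm{Sp}(2n)$ by a unipotent group (\S\S2.11, 6.1). In particular it has no non-trivial characters.
\item A chart identifies the twistor quantization with $\cD_\beta$-modules. Then $\Xi_\infty$ is given by the splitting module $V_\beta\otimes\cO$, and $\Xi_0$ by tensoring with the trivial bundle $\cO\cdot dx^{(1-p)/2}$ (\S6.4).
\item The autoequivalences that act trivially on the center of the fiber at $0$ are the line bundles on $U^{(1)}\times\bP^1$ (\S5.1).
\end{itemize}
So the twistor quantization is glued from invertible $(\cD_\beta,\cD_\gamma)$-bimodules $B_{\beta\gamma}$. They come with trivializations $B_0=\cO\,b_0$ and $B_\infty=V_\beta\otimes\cO\,b_\infty\otimes V_\gamma^\vee$, which are compatible with composition. Gluing the two fibers by the Frobenius means setting $b_\infty=b_0^{(1)}$.

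\begin{pr}\label{special}
There are isomorphisms $\bar\cQ_{\beta\gamma}\simeq B_{\beta\gamma}$, compatible with composition, under which \eqref{node} becomes $b_\infty=b_0^{(1)}$. Moreover, $b_0^q$ is the given trivialization of $\nu_0(\cQ_{\beta\gamma})$.
\end{pr}
\begin{proof}
The triple $(B,b_0,b_\infty)$ is pulled back from the groupoid $\bA^{2n\,(1)}\times_{BG_0}\bA^{2n\,(1)}$. Translations trivialize the $G_0$-torsor after pull-back along $\bA^{2n}\to\bA^{2n\,(1)}$. Over this cover the groupoid becomes $\bA^{2n}\times G_0\times\bA^{2n}$, which is connected. So $\Nm(B)$, defined as in Construction \ref{norm}, has degree $0$.

Comparing the trivializations of $\Nm(B)$ given by $b_0$ and $b_\infty$, we get a homomorphism from this groupoid to $\bG_m$. It is trivial, because units on $\bA^{2n}$ are constant and $G_0$ has no characters.

By the third fact, $\bar\cQ_{\beta\gamma}=B_{\beta\gamma}\otimes\mathcal L$ for a line bundle $\mathcal L$. It has degree $0$ along $\bP^1$, so it comes from $U^{(1)}$. The generators $\lambda$ of $\mathcal L$ with $(b_0\lambda)^{(1)}=b_\infty\lambda$ form an \'etale $\bF_p^\times$-torsor. By the previous paragraph, $\lambda\mapsto(b_0\lambda)^q$ maps this torsor isomorphically onto $\nu_0(\cQ_{\beta\gamma})$. So the trivialization of the symbol singles out a unique $\lambda$. Compatibility with composition follows from uniqueness.
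\end{proof}

Since $b_0^q$ is invariant, $b_0$ is a generator of $\cH(\cQ_{\beta\gamma})$ of degree $0$. Hence the local functors $\cH$ glue to $\cH\colon\FG(X)\to D([X/T])$. Our gradings make the twistor quantization equivariant, compatibly with $\Xi_0$ and $\Xi_\infty$. By the third fact, an equivariant structure compatible with $\Xi_\infty$ is unique, so this is the structure of \cite[\S6.2]{BKTV}. This proves part (3).

\subsection{Lagrangian subvarieties}\label{ss:lag}
Let $(L,\kappa)$ be as in part (5). We extend the symbol to simple $F$-modules along $L$ of order $0$, graded by $\Gamma+|\beta|/2$. We call these \emph{normalized}. By \eqref{normmod}, kernels of degree $0$ preserve them.

\'Etale locally there is a chart in which $L=\{y=0\}$. Indeed, after passing to some $\beta^I$ we may assume that $L\to\bA^n$ is \'etale. Then replace $U$ by a neighborhood of $L$ in $U\times_{\bA^n}L$, and $y_i$ by $y_i-\partial_iS$.

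In such a chart, let $\lambda$ be a local homogeneous generator of $\kappa$, and write $\lambda^2=\bar J\,dx$. If $J\in O$ is a homogeneous lift of $\bar J$, then $N(0,J^{(p-1)/2})$ is normalized. By Lemma \ref{dict} and Proposition \ref{rigid}, any two normalized modules differ by a unique object of $\Loc(L)$. Also, $\cH(M)$ is a line bundle on $L$.

\begin{lm}\label{det}
For a line bundle $\mathcal M$ on $L$ and the Frobenius $\mathrm{Fr}\colon L\to L^{(1)}$, there is a canonical isomorphism $\mathrm{Fr}^*\det\mathrm{Fr}_*\mathcal M\simeq\mathcal M^{p^n}\otimes K_L^{p^n(p-1)/2}$. In coordinates it sends $\bigwedge_Ix^Ie$ to $e^{p^n}dx^{p^n(p-1)/2}$.
\end{lm}
\begin{proof}
Filter $\mathrm{Fr}^*\mathrm{Fr}_*\mathcal M$ by the powers of the ideal of the diagonal. The associated graded is the tensor product of $\mathcal M$ with the truncated symmetric algebra of $\Omega^1_L$. On that algebra, $\mathrm{GL}_n$ acts with determinant $\det^{p^n(p-1)/2}$. The bases $x^I$ and $(1\otimes x-x\otimes1)^I$ differ by a unipotent matrix.
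\end{proof}

\emph{The prime-to-$p$ part.} Let $M$ be normalized. The fibers of $\det\bar M$ at $0$ and $\infty$ are canonically isomorphic. Compute them by Lemma \ref{det} and \eqref{node}, and take $p^n$-th powers. This gives an equivariant isomorphism
\[
(\cH(M)\otimes\kappa^{-1})^q\simeq(\cH(M)\otimes\kappa^{-1})^{pq},
\]
and hence a torsor $\nu_0(M,\kappa)$ as in Construction \ref{nu0}.

For $M=N(0,J^{(p-1)/2})$ the bundle $\det\bar M$ is generated by $\bigwedge x^Ie$. Its values at $0$ and $\infty$ are $e^{p^n}dx^{p^n(p-1)/2}$ and $\bar J^{-p^n(p-1)/2}e^{p^{n+1}}$. So $(e/\lambda)^q$ is a section of $\nu_0(M,\kappa)$. It follows that, for any normalized $M$, every section of $\nu_0(M,\kappa)$ is the $q$-th power of a unique generator of $\cH(M)\otimes\kappa^{-1}$.

\emph{The pro-$p$ part.} Over each point of $\Spec\bar\Lambda$, the algebra $\cA_\beta/p$ is Azumaya over a smooth variety. The fiber of $M$ there is a splitting bundle along a smooth subvariety of codimension $n$. By flatness, $M$ is perfect over $\cA_\beta$, and $M^\vee=\RHom_{\cA_\beta}(M,\cA_\beta)[n]$ is a module. Using $*$ and \eqref{selfdual}, we view $M^\vee\langle-|\beta|\rangle$ as a left $F$-module. It is simple along $L$.

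The order $r_n$ of this module depends only on $n$. Indeed, it is computed from $\bar M$, and in a chart with $L=\{y=0\}$ the module $\bar M$ is \'etale locally the structure sheaf of $L\times\bP^1$. To compute $r_n$ we may take $a=1$, $\deg x_i=0$ and $M=O_\Lambda$. Then the generator $e$ of the dual has integral degree and $(p-1)\deg e=pr_n$. So $p-1$ divides $r_n$, and
\[
DM=M^\vee\langle-|\beta|\rangle\otimes_\Lambda N(-r_n,1)
\]
is normalized, where the last factor is an $F$-line on a point. Define $\bL_M\in\Loc(L)$ by $M\simeq DM\otimes\bL_M$. From $\bL_M$ and $\nu_0(M,\kappa)$ we form $\nu(M,\kappa)\in\Loc(L)$ exactly as for kernels.

For a kernel $Q$ of degree $0$ we have $D(Q\otimes M)=(Q^*)^{-1}\otimes DM$. So $\bL_{Q\otimes M}\simeq\bL_Q|_L\otimes\bL_M$. Together with \eqref{normmod}, this gives isomorphisms
\begin{equation}\label{multmod}
\nu(Q\otimes M,\kappa)\simeq\nu(Q)|_L\otimes\nu(M,\kappa),\qquad\nu(M\otimes\bL,\kappa)\simeq\nu(M,\kappa)\otimes\bL,
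\end{equation}
compatible with \eqref{mult}. The automorphism $-1$ of $\kappa$ acts on $\nu(M,\kappa)$ by $(-1)^q=-1$.

\begin{proof}[Proof of Theorem \ref{main}(5) and (6)]
In each chart there is a normalized module with a trivialized symbol, unique up to a unique isomorphism. By \eqref{multmod}, the canonical kernels carry these modules to each other. So they glue to an object $M_{L,\kappa}$. The trivialization of $\nu_0$ gives local isomorphisms $\cH(M_{L,\kappa})\simeq\kappa$. They glue by the last assertion of Proposition \ref{special}.

For (6), consider the complexes $\RHom_{\cA_\beta}(M_{L_1,\kappa_1},M_{L_2,\kappa_2})$ of graded $\Lambda$-modules. The kernels identify them for different charts. Since the first argument is perfect, their formation commutes with base change and localization. So they carry Frobenius structures, and their Hodge realizations are the complexes $\RHom_{\cO(U)}(\kappa_1,\kappa_2)$.

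Modulo $p$ they glue to a bounded coherent complex on $X^{(2)}\times\Spec\bar\Lambda$. It has finite Tor-dimension over $\bar\Lambda$ and is supported on $(L_1\cap L_2)^{(2)}\times\Spec\bar\Lambda$, which is proper over $\bar\Lambda$. Hence the global sections form a perfect complex over $\Lambda$, compatibly with base change. This is the required object. The last sentence of (6) is the case $Y=\Spec k$ of part (4).
\end{proof}

\subsection{The cotangent bundle}\label{ss:cotangent}
Let $a=1$, and let $Y$ be affine with \'etale coordinates $x$ of degree $0$. They define a chart $\beta$ on $T^*Y$ and a lift $O_\beta$ of $\cO(Y)$. The algebra $\cA_\beta$ is generated over $\Lambda$ by $O_\beta$, its derivations, and $t$ times its differential operators of order at most $p$. This description does not involve the coordinates.

We have $\cA_\beta=\cA^R_\beta\otimes_R\Lambda$, where $\cA^R_\beta$ is the sum of the components of degree divisible by $p$. The algebra $\cA_\beta^R$ is Dodd's $\widehat\cD^{(0,1)}$. The condition on $\cH(M)$ in the definition of $\FG_\beta$ says that $M/s$ is concentrated in degrees divisible by $p$. Equivalently, $M$ is induced from $\cA_\beta^R$. So $\FG_\beta$ is the category of complexes of Dodd's gauges with a Frobenius structure, called $F^{-1}$-gauges in \cite{Do}.

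Let $\gamma$ come from a second system of coordinates. Choose an isomorphism of lifts $j\colon O_\gamma\to O_\beta$, and let $P_{\beta\gamma}$ be the bimodule of operators $\cA_\beta\circ j$. By Taylor's formula, which converges since $p>2$, it does not depend on $j$. For the same reason the Frobenius descent bimodule does not depend on the Frobenius lift \cite[\S2]{Be}. So $P_{\beta\gamma}$ is an $F$-bimodule. It is a kernel, because $p$-curvature is $p$-linear.

These kernels compose associatively, by composition of operators. For any smooth $Y$, the category $\FG_{\cD}(Y)$ is by definition glued from the $\FG_\beta$ by means of the $P_{\beta\gamma}$.

\begin{pr}
There is a natural equivalence $\FG_{\cD}(Y)^{1/2}\simeq\FG(T^*Y)$, which preserves supports.
\end{pr}
\begin{proof}
The modules $\mathbf 1_\beta=O_\beta\otimes\Lambda$ are normalized along the zero section. We have $P_{\beta\gamma}\otimes\mathbf 1_\gamma=\mathbf 1_\beta$, compatibly with composition. By \eqref{normmod}, $P_{\beta\gamma}$ has degree $0$.

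For a local square root $\kappa$ of $K_Y$ put $\nu_\beta=\nu(\mathbf 1_\beta,\kappa)$. Since $T$ contracts $T^*Y$ to $Y$, restriction is an equivalence $\Loc(T^*Y)\simeq\Loc(Y)$. So \eqref{multmod} gives $\nu(P_{\beta\gamma})\simeq\nu_\beta\otimes\nu_\gamma^{-1}$. Therefore
\[
\cQ_{\beta\gamma}\simeq P_{\beta\gamma}\otimes\nu_\beta^{-1}\otimes\nu_\gamma ,
\]
compatibly with composition. Thus the functors $M\mapsto M\otimes\nu_\beta^{-1}$ glue to an equivalence $\FG_{\cD}\simeq\FG$ wherever $\kappa$ is defined. This equivalence is functorial in $\kappa$, and $-1$ acts on it by $-1$. That is the assertion.
\end{proof}

\subsection{Comparison with prismatic $F$-gauges}
An object of $\FG_{\cD}(Y)$ vanishes outside the zero section if and only if the $\xi_i$ act locally nilpotently on the cohomology of its reduction modulo $p$. Call such objects \emph{nilpotent}. The next proposition completes the proof of Theorem \ref{main}. A statement of this kind was anticipated in the introduction of \cite{Do}; we include a proof for lack of a reference.

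\begin{pr}
The nilpotent objects of $\FG_{\cD}(Y)$ form a category equivalent to $D(Y^{\syn})$, compatibly with \'etale restriction.
\end{pr}
\begin{proof}
We use the following facts from \cite[\S\S3.3, 4.1, 5.5]{Bh} and \cite[\S8.2]{BMS}. The stacks $Y^{\cN}$ and $Y^{\syn}$ can be computed by quasisyntomic descent from quasiregular semiperfect rings $C$. For such a ring,
\[
C^{\cN}=[\Spf\Rees(C)/\bG_m],\qquad\Rees(C)=\bigoplus_i\cN^iA_{\crys}(C)\,t^{-i},\qquad u=pt^{-1},
\]
where $\cN^i=\varphi^{-1}(p^iA_{\crys}(C))$. The two open substacks to be glued are $t\ne0$ and $u\ne0$. They are identified with $\Spf A_{\crys}(C)$ by $ft^{-i}\mapsto f$ and by $ft^{-i}\mapsto\varphi(f)/p^i$. The second map identifies $\cN^i/\cN^{i+1}$ with the $i$-th step of the conjugate filtration on $A_{\crys}(C)/p$.

\emph{Step 1: the functor.} Let $Y$ be affine with coordinates, and put $O=O_\beta$ and $O_R=O\otimes R$. Let $\varepsilon=1\otimes x-x\otimes1$. Consider the free $O_R$-module
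\[
\cP=\bigoplus O_R\cdot\varepsilon^I(\varepsilon^p/t)^{[J]},
\]
where the entries of $I$ are less than $p$ and $[J]$ denotes divided powers. Up to units, this basis is dual to the basis $\partial^I\xi^J$ of $\cA^R_\beta$. So $\cP$ is a Hopf algebroid, and its comodules killed by $p^m$ are the nilpotent $\cA^R_\beta/p^m$-modules. The coaction is the Taylor series.

Let $C$ be quasiregular semiperfect over $\cO(Y)$. By smoothness, there is a ring map $\rho\colon O\to A_{\crys}(C)$ such that $\varphi\rho$ lifts $\cO(Y)\to C$. For two such maps put $\varepsilon=\rho_2(x)-\rho_1(x)$. Then $\varphi(\varepsilon)$ and $\varepsilon^p$ lie in the divided power ideal, and in each variable
\begin{equation}\label{pd}
\varphi\bigl((\varepsilon^p)^{[j]}\bigr)=\frac{(pj)!}{j!}\,\varphi(\varepsilon)^{[pj]}=\text{unit}\cdot p^j\varphi(\varepsilon)^{[pj]}.
\end{equation}
So $(\rho_1,\rho_2)$ extends to a map $\cP\to\Rees(C)$. Hence, for a nilpotent module $M$, the module $\rho^*M=\Rees(C)\otimes_{O_R}M$ does not depend on $\rho$. This defines a quasi-coherent sheaf on $Y^{\cN}$. The functor is compatible with the $P_{\beta\gamma}$, which are given by the same Taylor series.

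\emph{Step 2: it is an equivalence.} Let $C_0$ be the perfection of $\cO(Y)$, and $C=C_0\otimes_{\cO(Y)}C_0$. Take for $\rho\colon O\to W(C_0)$ the faithfully flat map with $\rho(x_i)=[x_i^{1/p}]$. We claim that
\[
W(C_0)\otimes_O\cP\otimes_OW(C_0)\longrightarrow\Rees(C)
\]
is an isomorphism. In degrees $\ge0$ both sides are the divided power envelope of the elements $\varepsilon_i^p$, which reduce modulo $p$ to $1\otimes x_i-x_i\otimes1$. Modulo $t$, the source is free over $C[u]$ on the $(\varepsilon^p/t)^{[J]}$. By \eqref{pd}, these elements go to the standard basis of the conjugate filtration, up to units. So the map is an isomorphism modulo $t$. Both sides are $t$-torsion free, and the claim follows by descending induction on the degree.

Thus $Y^{\cN}$ is the quotient of $\Spf O_R$ by the flat groupoid $\cP$ and by $\bG_m$. So our functor is an equivalence of abelian categories modulo each $p^m$. The derived category of the quotient stack is the left completion of the derived category of comodules. Nilpotent modules are the torsion modules for a centrally generated ideal of a noetherian ring, so they are stable under injective hulls. Hence this left completion is the category of complexes with nilpotent cohomology.

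\emph{Step 3: the Frobenius.} The restrictions of $\rho^*M$ to $t\ne0$ and $u\ne0$ are $\rho^*(M[1/t]_0)$ and $(\varphi\rho)^*(M[1/u]_0)$. For the map $\rho$ of Step 2 we have $\varphi\rho=\rho F$. So a gluing datum on $Y^{\cN}$ is an isomorphism $F^*(M[1/u]_0)\simeq M[1/t]_0$ that respects Taylor series. This is exactly a Frobenius structure on $M$.
\end{proof}

\subsection{Weight zero}
Modulo $s^2$ we have $p=0$, and $\phi$ factors through $k[t^{\pm1}]$. So a family of categories over $\Lambda/s^2=k[s,t]/s^2$ with a Frobenius structure is constant in $s$ over $t\neq0$. The following proposition therefore shows that parts (2) and (3) of Theorem \ref{main} fail in weight $0$. Recall that a superspecial K3 surface has a restricted structure \cite[\S6.7]{BKTV}. We give it the trivial action of $\bG_m$.

\begin{pr}\label{K3}
Let $X$ be a superspecial K3 surface with a restricted structure. Let $\mathcal C$ be the pull-back of its twistor quantization along $\phi\colon k[h]\to k[t]$. No flat deformation of $\mathcal C$ over $k[s,t]/s^2$ is both trivial over $t\ne0$ and equal to the twistor quantization over $t=0$.
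\end{pr}
\begin{proof}
The class of such a deformation in $HH^2_{k[t]}(\mathcal C)$ is killed by a power of $t$. The $t$-torsion of this group is a quotient of $HH^1(X^{(1)})$. The latter vanishes, because $H^1(X,\cO_X)=H^0(X,T_X)=0$. So the class is zero, and the twistor quantization is constant to first order at $\infty$.

On the other hand, let the restricted structure be given by local $1$-forms $\eta_i$ with $\eta_i-\eta_j=df_{ij}$. By \cite[\S\S3.3, 6.1]{BKTV}, modulo $s^2$ the twistor quantization is glued from split Azumaya algebras by conjugation with $1\pm sf_{ij}$. So its first order class is
\[
\pm[f_{ij}+f_{jk}+f_{ki}]\in H^2(X^{(1)},\cO)\subset HH^2(X^{(1)}).
\]
The image of this class under $H^2(X,\cO_X^p)\to H^2_{\mathrm{dR}}(X)$ is $\pm[\omega]\ne0$. This is a contradiction.
\end{proof}

\end{document}
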